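# Quantized motion of doublons and holes against an incommensurate force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating the staggered hopping and potential of a Mott insulator turns it into a ratchet for doublons and holes. Genske and Rosch concluded that this ratchet can work against a force $g$ for long times only if $g$ is commensurate with the driving frequency $\omega=2\pi/T$. We prove that commensurability is not necessary. For **every** irrational $g/\omega$, their nearest-neighbor, single-harmonic model has parameters at which the asymptotic speed is exactly two sites per period. A particle starting at zero momentum then moves uphill forever with probability as close to one as desired. For almost every ratio, the moving packet keeps a bounded width. For weak forces we also give a tuning rule, explicit to first order in $g$, under which doublons move at this speed while holes have zero velocity.

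## I. Introduction

A lattice that changes periodically in time can transport particles. For slow driving this is the Thouless pump [1]. At finite frequency one obtains a Hamiltonian ratchet, which has been realized with cold atoms [2]. A basic question about such a machine is whether it keeps running under a load.

Genske and Rosch [3] studied this question for the excitations of a bosonic Mott insulator in a potential $-gx$. They found transport at the resonances $n_0g=m_0\omega$. From energy conservation modulo $\omega$ they argued that the long-time velocity vanishes at all other ratios. Rigorous work on electric quantum walks fits this picture: typical irrational fields localize the walker [4], and the velocity at a rational field is exponentially small in its denominator [5].

An adiabatic pump does drift at an irrational tilt [6]. In momentum space this is the topological frequency conversion of a qubit driven by two tones [7]. At finite frequency, however, Zener transitions generically average the current to zero [8,9]. Exact pumping has been obtained by designing the time dependence around the desired solution, using counterdiabatic terms [8], pulse sequences [10] or specially constructed cycles without a force [11]. These drives are not of the form considered in Ref. [3].

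The mathematical theory of two-frequency dynamics shows that the velocity at an irrational ratio is quantized, and it gives normal forms for the nonzero values [12–14]. It does not decide whether a prescribed model with a few parameters ever attains one of them.

In this paper we show that the model of Ref. [3] does, at every irrational ratio and without any added term. To our knowledge, no such example was known for a sinusoidally driven nearest-neighbor chain even at a single irrational ratio. We first reduce transport for all times to the vanishing of two complex numbers. We then describe winding Floquet bands at $g=0$, and finally prove two theorems for $g\neq0$. The longer calculations are in the appendices.

## II. Model and stroboscopic description

Dilute doublons hop with twice the bare amplitude. Holes hop with the bare amplitude in the reversed potential [3]. The antiunitary map $\psi_j\to(-1)^j\bar\psi_j$ undoes this reversal and preserves positions. Both species are thus described by

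$$
H(t)=-\nu\sum_j\big[\bar J+(-1)^j\tilde J\big]\big(|j+1\rangle\langle j|+{\rm h.c.}\big)+\sum_j\big[(-1)^jm-gj\big]|j\rangle\langle j|, \tag{1}
$$

with $\nu=2$ for doublons, $\nu=1$ for holes, and

$$
\bar J=\bar J_0+\bar J_1\cos\omega t,\qquad \tilde J=\tilde J_0+\tilde J_1\cos\omega t,\qquad m=m_0+m_1\cos(\omega t+\varphi). \tag{2}
$$

Up to a spatially uniform potential, this is exactly the model of Ref. [3]. We take $\hbar=1$ and $g>0$, so uphill means to the left.

Let $\hat\psi(k)=\sum_j\psi_je^{-ikj}$ and $\Psi(k)=(\hat\psi(k),\hat\psi(k+\pi))^T$. The position is $X=i\partial_k$, and $H=h-gX$ with

$$
h(k,t)=-2\nu\bar J\cos k\,\sigma_z-2\nu\tilde J\sin k\,\sigma_y+m\,\sigma_x,\qquad h(k+\pi,t)=\sigma_xh(k,t)\sigma_x. \tag{3}
$$

Define $\mathcal U(k,t)\in SU(2)$ by $i\partial_t\mathcal U=h(k+gt,t)\,\mathcal U$ and $\mathcal U(k,0)=1$. Then $\Psi(k+gt,t)=\mathcal U\Psi(k,0)$, and in the Heisenberg picture

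$$
X(t)-X=i\,\mathcal U^{-1}\partial_k\mathcal U=\int_0^t\mathcal U^{-1}(\partial_kh)\,\mathcal U\,dt'. \tag{4}
$$

Stroboscopic evolution leads to products

$$A_n(x)=A(x+(n-1)\alpha)\cdots A(x+\alpha)A(x)$$

of a periodic $SU(2)$ matrix. Frączek [13] proved the following. If $A$ is $C^2$ with period $\ell$ and $\alpha/\ell$ is irrational, then $iA_n^{-1}\partial_xA_n/n$ converges almost everywhere, and the norm of the limit is a constant integer multiple of $2\pi/\ell$.

We apply this to the $\pi$-periodic matrix $e^{-i(k+gT)\sigma_x/2}\,\mathcal U(k,T)\,e^{ik\sigma_x/2}$ with $\alpha=gT$. For irrational $g/\omega$, the strong limit $\hat v=\lim_{t\to\infty}[X(t)-X]/t$ therefore exists, and

$$
|\hat v|\in\{0,\,2/T,\,4/T,\dots\}. \tag{5}
$$

By Eq. (4), the conclusion of Ref. [3] is thus correct whenever $\sup\|\partial_kh\|<2/T$.

We say that a $2\pi$-periodic $A$ *splits* if

$$
A(x)=Q(x+\alpha)\,e^{-i[x+\chi(x)]\sigma_z}\,Q(x)^{-1} \tag{6}
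$$

with analytic periodic functions $Q(x)\in SU(2)$ and $\chi(x)\in\mathbb R$. The columns of $Q$ are then two decoupled one-way channels. The product $A_n$ telescopes, so

$$
iA_n^{-1}\partial_xA_n=\Big[n+\sum_{l=0}^{n-1}\chi'(x+l\alpha)\Big]Q\sigma_zQ^{-1}+O(1). \tag{7}
$$

Since $\chi'$ has zero mean, the sum is $o(n)$ uniformly in $x$ for irrational $\alpha/2\pi$. For Diophantine $\alpha/2\pi$ it is bounded, as one sees by summing the geometric series for each Fourier mode.

To find matrices that split, consider

$$
B=\begin{pmatrix}e^{-i\xi}(1+d)&\beta\\-\bar\beta&e^{i\xi}(1+\bar d)\end{pmatrix}\in SU(2), \tag{8}
$$

where $\beta(x)$ is the backscattering amplitude. We measure functions $y=\sum_ny_ne^{inx}$ in the Banach algebra norm $\|y\|_\epsilon=\sum_n|y_n|e^{\epsilon|n|}$, and put $\varrho=\|d\|_\epsilon+\|\beta\|_\epsilon$. Two cases are needed:

* **(a)** $\xi(x)=x$, with arbitrary $\alpha$ and $\epsilon>0$.
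* **(b)** $\xi$ is real analytic with $\xi(0)=0$ and $\xi'>0$, and $\xi-x$, $d$, $\beta$ are $\pi$-periodic. Here $\epsilon$, and then $|\alpha|$, are taken sufficiently small.

**Lemma 1.** *If $\varrho$ is below a threshold independent of $\alpha$, there are numbers $\mu_0,\mu_1\in\mathbb C$, continuous in $(d,\beta)$, whose vanishing implies that $B$ splits with $Q=1+O(\|\beta\|_\epsilon)$. In case (a), with $q=e^{-i\alpha/4}$,*

$$
(\mu_0,q\mu_1)=\Big(\sum_{n\ \rm even}q^{n^2}\beta_n,\ \sum_{n\ \rm odd}q^{n^2}\beta_n\Big)+O(\varrho\|\beta\|_\epsilon). \tag{9}
$$

*In case (b), $\mu_1=0$ and $\mu_0=\beta(0)+O\big((\varrho+|\alpha|)\|\beta\|_\epsilon\big)$.*

The proof is in Appendix A. That only finitely many obstructions arise near a winding matrix is an idea of Krikorian [12]. Our task is to make them vanish within the family (2).

## III. Winding bands in the uniform system

Consider doublons with $\bar J_1=\tilde J_0=m_0=0$. In units where $\omega=1$, write $4\bar J_0=\frac12+\delta$ and $4\tilde J_1=c>0$. In the frame rotating with $e^{it\sigma_z/2}$, the Hamiltonian is

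$$
h_I=\big[\tfrac12-(\tfrac12+\delta)\cos k\big]\sigma_z-c\sin k\cos t\,(\sigma_y\cos t-\sigma_x\sin t)+m_1\cos(t+\varphi)(\sigma_x\cos t+\sigma_y\sin t). \tag{10}
$$

It has period $\pi$ in time. With $A(k)=-i\sigma_z\mathcal U(k,\pi)$ and $\alpha=\pi g$, we therefore have

$$
\mathcal U(k,n\pi)=(i\sigma_z)^nA_n(k),\qquad A(k+\pi)=-\sigma_xA(k)\sigma_x. \tag{11}
$$

Let $A^0$ denote $A$ at $\delta=m_1=g=0$, where the driving frequency equals the bandwidth. The first two Magnus terms give

$$
\ln A^0(k)=\frac{i\pi}{2}ck\,\sigma_y-\frac{i\pi}{8}(2+c^2)k^2\sigma_z+O(k^3). \tag{12}
$$

The trace of $A^0$ is even in $c\sin k$. Hence $\frac12{\rm tr}A^0=P(u)$ is an entire function of $u=\cos k$ and $c^2$. It is odd in $u$ by Eq. (11), and equals $\sin(\pi u/2)$ at $c=0$. Thus

$$P'(u)=\tfrac\pi2\cos(\pi u/2)+c^2P_1(u,c^2)$$

with $P_1$ continuous, and Eq. (12) gives $P_1(\pm1,c^2)=\pi^2/4$. For small $c$ it follows that $P'>0$ on all of $[-1,1]$.

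The relation $\cos\xi=P(\cos k)$ now defines a phase with $\xi(0)=0$, $\xi'>0$ and $\xi(k+\pi)=\xi(k)+\pi$. We can write $A^0=e^{i\xi N}$, where $N$ is Hermitian with eigenvalues $\pm1$ and $N(k+\pi)=\sigma_xN(k)\sigma_x$. By Eq. (12), $\xi$ and $N$ are analytic also at $k\in\pi\mathbb Z$, and

$$
N(k)=\sigma_y-\frac{2+c^2}{4c}\,k\,\sigma_z+O(k^2). \tag{13}
$$

Parallel transport of an eigenvector, followed by a phase factor linear in $k$, gives an analytic frame $Q^0\in SU(2)$ with

$$N=-Q^0\sigma_z(Q^0)^{-1},\qquad Q^0(k+\pi)=\sigma_xQ^0(k)\sigma_z.$$

So $A^0$ splits. Its Floquet bands wind in opposite directions, like the helical channels of Budich, Hu and Zoller [10].

## IV. Ratchet effects in the presence of an incommensurate force

We say that a species has *exact channels* if

$$
X(t)=X+\frac{2t}{T}\,\Sigma+o(t) \tag{14}
$$

with the remainder measured in operator norm. Here $\Sigma(k)$ is an analytic Hermitian matrix with eigenvalues $\pm1$. Every state then divides into two parts, which move with velocities $\pm2/T$. By Eq. (5), this is the lowest nonzero speed allowed at an irrational ratio.

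**Theorem 1.** *Let $g/\omega$ be irrational and $\eta>0$. Choose a species and a direction. There are parameters (2), with $\varphi=\pm\pi/2$ and*

$$|\bar J_1|,\ |\tilde J_0|,\ |\tilde J_1|,\ |m_0|,\ |m_1|<\eta\bar J_0,$$

*for which this species has exact channels. A packet sufficiently concentrated at zero momentum at $t=0$ moves in the chosen direction with probability above $1-\eta$.*

For $\eta<1/3$ all hopping amplitudes stay positive. The initial condition is the sudden switching protocol of Ref. [3].

**Theorem 2.** *Let $\bar J_1=\tilde J_0=m_0=0$. Fix $\omega$, a phase with $\cos\varphi\ne0$, and a sufficiently small $\tilde J_1/\omega>0$. For every sufficiently small $g$ with $g/\omega$ irrational, there are values*

$$
\bar J_0=\frac\omega8+O(g^2),\qquad m_1=\frac{g}{\cos\varphi}\Big(\frac{\tilde J_1}{\omega}-\frac{\omega}{8\tilde J_1}\Big)+O(g^2) \tag{15}
$$

*for which doublons have exact channels, while $\hat v=0$ for holes.*

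In both theorems the remainder in Eq. (14) is bounded if $g/\omega$ is Diophantine, and hence for almost every ratio. A packet of finite width prepared in one channel then keeps a bounded width forever.

### A. Arbitrary forces: proof of Theorem 1

We use a weak sliding superlattice, which drags the particle along by Bragg reflection. Twice per Bloch period $2\pi/g$, Zener tunneling can send the particle into the band that moves the other way. In the regime below this amplitude is small but nowhere zero. We arrange for successive tunneling events to cancel.

With a common choice of sign, set $\varphi=\pm\pi/2$, $\vartheta=\pm\omega t$ and $\gamma=\pm\omega/g$. Let $\alpha=\pi\gamma$, and parametrize Eq. (2) by

$$
2\nu\bar J=g(\lambda^2+\kappa\cos\vartheta),\qquad 2\nu\tilde J=g\lambda(a\cos\vartheta+b),\qquad m=-g\lambda(a'\sin\vartheta+b'). \tag{16}
$$

Let $W(\theta)$ be the propagator for the sweep of the momentum from $0$ to $\pi$, where $\theta$ is the value of $\vartheta$ at its midpoint. Put $A=-i\sigma_xW$. For $|k|\le\pi/2$, the symmetry in Eq. (3) gives

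$$
\mathcal U(k,t)=U_{\rm out}\,(i\sigma_x)^nA_n\big(\gamma(\tfrac\pi2-k)\big)\,U_{\rm in},\qquad n=\lfloor gt/\pi\rfloor. \tag{17}
$$

Here $U_{\rm in}$ propagates from time $0$ to $-k/g$, and $U_{\rm out}$ from $(n\pi-k)/g$ to $t$. Their $k$ derivatives are bounded uniformly in $t$.

Appendix B shows that the backscattering amplitude can be shaped as follows.

**Lemma 2.** *Let $\mathcal D\subset\mathbb C^2$ be a closed ball on which $w_1+\bar w_2\neq0$. There are constants $\epsilon,K>0$ such that, for each large $a$, one can choose a sequence of parameter sets (16), continuous in $w\in\mathcal D$, with two properties.*

1. *Along the sequence, $\lambda\to\infty$, $\kappa=O(\ln\lambda)$, and $b,a',b'$ stay bounded.*
2. *After a shift of $\theta$ and an analytic periodic diagonal change of frame, both continuous in $w$, the matrix $A$ converges in $\|\cdot\|_\epsilon$, uniformly in $w$. The limit has the form (8), with $\xi=x$ and*

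$$
\beta=\rho_0\exp(w_1e^{ix}+w_2e^{-ix}),\qquad \rho_0=e^{-\pi(a^2+b^2)/2},\qquad \|d\|_\epsilon\le K/a^2. \tag{18}
$$

Inserting $\beta/\rho_0$ into the sums of Eq. (9) gives a holomorphic map $E=(E_0,E_1):\mathbb C^2\to\mathbb C^2$,

$$
E_j(w)=\sum_{\substack{n,l\ge0\\ n-l\,\equiv\, j\ ({\rm mod}\ 2)}}q^{(n-l)^2}\,\frac{w_1^n\,w_2^l}{n!\,l!}. \tag{19}
$$

Appendix C establishes the key property of this map.

**Lemma 3.** *For every irrational $\gamma$, the map $E$ has an isolated zero $w^*$ with $w_1^*+\overline{w_2^*}\neq0$.*

Take for $\mathcal D$ a small ball about $w^*$ that contains no other zero. By Lemmas 1 and 2,

$$
\rho_0^{-1}(\mu_0,q\mu_1)=E(w)+O(a^{-2})+o(1) \tag{20}
$$

uniformly on $\mathcal D$, where $o(1)$ refers to $\lambda\to\infty$ at fixed $a$. Choose first $a$ and then $\lambda$ so large that the error is below $\min_{\partial\mathcal D}|E|$.

An isolated zero of a holomorphic map $\mathbb C^2\to\mathbb C^2$ has positive Brouwer degree [15]. The continuous left side of Eq. (20) has the same degree, so it vanishes at some $w\in\mathcal D$. At these finite parameter values, $A$ splits exactly.

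Since $\gamma n=\pm2t/T+O(1)$, Eqs. (4), (7) and (17) give Eq. (14) with

$$\Sigma=\mp U_{\rm in}^{-1}Q\sigma_zQ^{-1}U_{\rm in}.$$

At $k=0$ we have $U_{\rm in}=1$, and $Q$ is diagonal up to $O(\rho_0)$. Hence $\Sigma(0)=\mp\sigma_z+O(\rho_0)$. A zero-momentum doublon occupies the first spinor component. A zero-momentum hole, after the map of Sec. II, occupies the second. In both cases the sign of $\varphi$ selects the direction, with a probability that tends to one as $a\to\infty$. Finally, all other amplitudes in Eq. (16) are $O(1/\lambda)$ relative to $\bar J_0$. ∎

### B. Weak forces: proof of Theorem 2

Return to the notation of Sec. III, and set

$$B(k)=Q^0(k+\alpha)^{-1}A(k)\,Q^0(k).$$

This matrix is analytic in $k$ and in $(\delta,m_1,g)$, and it obeys $B(k+\pi)=-\sigma_zB(k)\sigma_z$. It therefore falls under case (b) of Lemma 1, with $\varrho=O(|\delta|+|m_1|+g)$.

To first order in these three parameters, Eq. (10) with $k\to gt$ gives

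$$
A(0)=1+i\pi\delta\,\sigma_z+\frac{i\pi}4(cg-2m_1\cos\varphi)\,\sigma_x+\frac{i\pi}{4}(\pi cg+2m_1\sin\varphi)\,\sigma_y.
$$

Together with Eq. (13), this yields to the same order

$$
A(0)N(0)A(0)^{-1}-N(\alpha)=2\pi\delta\,\sigma_x+\pi\Big(m_1\cos\varphi+g\,\frac{2-c^2}{4c}\Big)\sigma_z. \tag{21}
$$

The norm of the left side is exactly $\|[B(0),\sigma_z]\|=2|\beta(0)|$. So the first-order part of $\mu_0$ is an invertible affine function of $(\delta,m_1)\in\mathbb R^2$. It vanishes at

$$\delta=0,\qquad m_1\cos\varphi=g\,\frac{c^2-2}{4c}.$$

The remainder is $O(\delta^2+m_1^2+g^2)$. On a circle of radius $Cg^2$ about this point, with $C$ large and then $g$ small, the affine part dominates. Thus $\mu_0$ winds around zero on the circle and vanishes somewhere inside. There $A$ splits, and Eqs. (4), (7) and (11) give Eq. (14). Restoring $\omega$ gives Eq. (15).

For holes at the same parameters,

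$$\|\partial_kh\|\le2\bar J_0=\frac\omega4+O(g^2)<\frac\omega\pi=\frac2T.$$

Equation (5) then forces $\hat v=0$. ∎

## V. Conclusion and Outlook

The ratchet of Ref. [3] can lift doublons or holes indefinitely at every incommensurate force. The work done per period on an uphill mover is $2g$ on average, which is not a rational multiple of $\omega$. This agrees with quasienergy conservation, because no single period has to absorb a definite number of drive quanta. For weak forces the machine can also select a species, moving doublons at $2/T$ and holes not at all.

These results concern tuned parameters. Theorem 1 imposes four real conditions and Theorem 2 imposes two. They are compatible with the generic instability of incommensurate pumping [8,12], and we do not claim stability under detuning. Theorem 1 requires a large ratio $\bar J_0/g$, which we have not estimated. As in Ref. [3], we have used the strong-coupling single-particle model and neglected collisions between excitations.

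It remains open whether both species can have exact channels at once, and whether the higher speeds in Eq. (5) occur with a single harmonic.

## Appendix A: Decoupling of the two channels

Write $y_\alpha(x)=y(x+\alpha)$. The matrix (8) maps $(y,1)^T$ to a multiple of $(y_\alpha,1)^T$ if and only if $\mathcal Ly=\beta+\mathcal N(y)$, where

$$
\mathcal Ly=e^{i\xi}y_\alpha-e^{-i\xi}y,\qquad \mathcal N(y)=e^{-i\xi}d\,y-e^{i\xi}\bar d\,y_\alpha+\bar\beta\,y\,y_\alpha. \tag{A1}
$$

Given a small solution, set

$$Q=(1+|y|^2)^{-1/2}\begin{pmatrix}1&y\\-\bar y&1\end{pmatrix}.$$

Then $Q_\alpha^{-1}BQ$ is diagonal. Its lower entry is close to $e^{i\xi}$ and so winds once. Hence $B$ splits.

We first show that every $F$ with $\|F\|_\epsilon<\infty$ can be decomposed as

$$
F=\mathcal L\mathcal KF+\ell_0(F)+\ell_1(F)\,e^{ix}, \tag{A2}
$$

with linear maps $\mathcal K,\ell_0,\ell_1$ that are bounded uniformly in $\alpha$.

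**Case (a).** With $Y_n=q^{(n-1)^2}y_n$ one has $q^{n^2}(\mathcal Ly)_n=Y_{n-1}-Y_{n+1}$. Define $y=\mathcal KF$ by

$$
Y_n=\sum_{l=n+1,n+3,\dots}q^{l^2}F_l\quad(n\ge1),\qquad Y_n=-\sum_{l=n-1,n-3,\dots}q^{l^2}F_l\quad(n\le0).
$$

Each $F_l$ contributes only to modes with $|n|=|l|-1,|l|-3,\dots$, so $\|\mathcal K\|\le1/(2\sinh\epsilon)$. Substitution gives Eq. (A2) with

$$\ell_0=\sum_{n\ \rm even}q^{n^2}F_n,\qquad \ell_1=q^{-1}\sum_{n\ \rm odd}q^{n^2}F_n.$$

Both functionals vanish on the range of $\mathcal L$, which therefore has codimension two.

**Case (b).** Since $\xi'>0$, for small $\epsilon$ we have $|e^{2i\xi}|\le c_0<1$ on the line ${\rm Im}\,x=\epsilon$. On this line write $\mathcal L=-e^{-i\xi}(1-\mathcal T)$, with $\mathcal Ty=e^{2i\xi}y_\alpha$.

The operator $\mathcal T^n$ is a shift times a multiplier of $C^1$ norm $O(nc_0^n)$. The $C^1$ norm controls the $\ell^1$ norm of the Fourier coefficients. Hence $1-\mathcal T$ has a bounded inverse in that $\ell^1$ norm, uniformly in $\alpha$. The line ${\rm Im}\,x=-\epsilon$ is treated in the same way, with the two terms of $\mathcal L$ exchanged. Adding the two estimates gives

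$$
\|y\|_\epsilon\le C\|\mathcal Ly\|_\epsilon. \tag{A3}
$$

The argument applies along the whole path of phases $(1-s)x+s\xi$ with $0\le s\le1$. By stability of the semi-Fredholm index [16], the range of $\mathcal L$ has codimension two, as in case (a).

Now let $F=\mathcal Ly+\ell_0+\ell_1e^{ix}$. At $x=0$ and $x=\pi$ we have $\mathcal Ly=\pm(y_\alpha-y)$, so

$$
F(0)=\ell_0+\ell_1+O(|\alpha|\|y\|_\epsilon),\qquad F(\pi)=\ell_0-\ell_1+O(|\alpha|\|y\|_\epsilon). \tag{A4}
$$

For small $\alpha$, Eqs. (A3) and (A4) imply $\|y\|_\epsilon+|\ell_0|+|\ell_1|\le C\|F\|_\epsilon$. The map $(y,\ell_0,\ell_1)\mapsto F$ is thus injective. It has index zero, so it is bijective, which proves Eq. (A2). If $F$ is $\pi$-periodic, uniqueness gives $\ell_1=0$ and $y(x+\pi)=-y(x)$.

**The nonlinear equation.** For small $\varrho$, the map $y\mapsto\mathcal K[\beta+\mathcal N(y)]$ is a contraction on the ball of radius $2\|\mathcal K\|\|\beta\|_\epsilon$. Its fixed point depends continuously on $(d,\beta)$ and satisfies $\|\mathcal N(y)\|_\epsilon=O(\varrho\|\beta\|_\epsilon)$. Define

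$$\mu_j=\ell_j\big(\beta+\mathcal N(y)\big).$$

If both numbers vanish, Eq. (A2) gives $\mathcal Ly=\beta+\mathcal N(y)$, as required. In case (b) the iteration preserves $y(x+\pi)=-y(x)$, so $\mathcal N(y)$ is $\pi$-periodic and $\mu_1=0$. The estimates of Lemma 1 follow from the explicit $\ell_j$ and from Eq. (A4). ∎

## Appendix B: Landau–Zener analysis

We describe each sweep by a Landau–Zener matrix and Stückelberg phases, as is standard [9,17], and control the error also for complex $\theta$. A bar denotes the analytic continuation of the complex conjugate from real $\theta$. Constants $C$ may depend on $a$. Constants $K$ depend only on $\gamma$ and $\mathcal D$.

Write the momentum as $\pi/2+s$, so that $\vartheta=\theta+\gamma s$. Then $W$ is the propagator over $|s|\le\pi/2$ of

$$
i\partial_s\Psi=(z\sigma_z+D)\Psi,\qquad z=(\lambda^2+\kappa\cos\vartheta)\sin s,\qquad D=\lambda\begin{pmatrix}0&if\\-i\bar f&0\end{pmatrix}, \tag{B1}
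$$

where $f=(a\cos\vartheta+b)\cos s+i(a'\sin\vartheta+b')$. Let $f_0(\theta)=f|_{s=0}$ and $p(\theta)=f_0\bar f_0$. Define

$$
\mathcal E=z+\frac{f\bar f}{2\sin s}=\Big[\lambda^2+\kappa\cos\vartheta-\tfrac12(a\cos\vartheta+b)^2\Big]\sin s+\frac{p(\vartheta)}{2\sin s}, \tag{B2}
$$

$$
\Phi_\pm(\theta)=\lim_{s_1\downarrow0}\Big[\frac{p(\theta)}2\ln(\lambda s_1)+\int_{\pm s_1}^{\pm\pi/2}\mathcal E\,ds\Big],\qquad \Phi(\theta)=\Phi_+(\theta)+\Phi_-(\theta+\alpha).
$$

The linearized problem has $z=\lambda^2s$ and $f=f_0$. In the variable $u=\lambda s$, its solutions behave as $e^{-i\Xi(u)\sigma_z}\Psi_\pm$ for $u\to\pm\infty$, with $\Xi=u^2/2+(p/2)\ln|u|$. Zener's solution [17] is $\Psi_+=S\Psi_-$, where

$$
-i\sigma_xS=\begin{pmatrix}\overline{f_0G}&-ie^{-\pi p/2}\\-ie^{-\pi p/2}&f_0G\end{pmatrix},\qquad G=\frac{\sqrt\pi\,e^{-i\pi/4}\,2^{-ip/2}e^{-\pi p/4}}{\Gamma(1-ip/2)}. \tag{B3}
$$

**1. The target phase.** Write $w_1+\bar w_2=re^{ix_0}$, with $r>0$ and $x_0$ continuous on $\mathcal D$. Set $\theta=x+x_0$ and $b=-r/(\pi a)$. Then

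$$w_1e^{ix}+w_2e^{-ix}=r\cos\theta+i\Upsilon(\theta),$$

where $\Upsilon$ is a real trigonometric polynomial of degree at most one.

For $a'=a$ and $b'=0$ we have $p=a^2+b^2+2ab\cos\theta$, and hence $e^{-\pi p/2}=\rho_0e^{r\cos\theta}$. Stirling's formula gives

$$G=p^{-1/2}e^{i(p/2)[\ln(p/4)-1]}\,[1+O(1/p)].$$

Expand this phase to first order about $p=a^2+b^2$. Since $ab$ is bounded independently of $a$, we obtain

$$
f_0G=e^{i\theta+i\Omega(\theta)}\,[1+O(a^{-2})]\qquad(|{\rm Im}\,\theta|\le1), \tag{B4}
$$

with another real trigonometric polynomial $\Omega$ of degree at most one. Put $\zeta=\frac12(\Omega+x_0-\frac\pi2-\Upsilon)$. We require, for a large integer $M$,

$$
\Phi(\theta)=\Omega(\theta)+x_0+\zeta(\theta+\alpha)-\zeta(\theta)+2\pi M. \tag{B5}
$$

In terms of $\theta'=\theta+\alpha/2$, the right side is $2\pi M+t_0+t_1\cos\theta'+t_2\sin\theta'$. The coefficients $t_j$ are continuous in $w$ and independent of $\lambda$.

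**2. Choice of parameters.** The two integrals in $\Phi$ join into a single integral over $0<s<\pi$. It acts on the harmonics in Eq. (B2) as follows. A term $e^{il\vartheta}\sin s$ contributes $I_le^{il\theta'}$. A term $e^{il\vartheta}$ of $p$, including its logarithmic counterterms, contributes $L_le^{il\theta'}$. Here

$$
I_l=\frac{2\cos(l\alpha/2)}{1-l^2\gamma^2},\qquad L_l=\cos(l\alpha/2)\ln\lambda+\text{const},
$$

and the constant is real by the symmetry $s\to\pi-s$. None of these cosines or denominators vanishes, because $\gamma$ is irrational. With $p_0$ the mean of $p$, we find

$$
\begin{aligned}
\Phi={}&2\lambda^2-\tfrac12a^2-b^2+p_0L_0+\big[(\kappa-ab)I_1+2abL_1\big]\cos\theta'\\
&+2a'b'L_1\sin\theta'+\big[\tfrac12(a^2-a'^2)L_2-\tfrac14a^2I_2\big]\cos2\theta'.
\end{aligned}
$$

The oscillating terms match Eq. (B5) if

$$
a'=a\sqrt{1-\frac{I_2}{2L_2}},\qquad b'=\frac{t_2}{2a'L_1},\qquad \kappa=ab+\frac{t_1-2abL_1}{I_1}. \tag{B6}
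$$

The constant term of $\Phi$ then has $\lambda$ derivative $4\lambda+O(1/\lambda)$. So each large $M$ determines a unique large $\lambda$ solving Eq. (B5), and this $\lambda$ is continuous in $w$. As $M\to\infty$,

$$\lambda\to\infty,\qquad a'\to a,\qquad b'\to0,\qquad |\kappa|\le K\ln\lambda+C.$$

**3. The error.** Substitute $\Psi=(1+Y)\tilde\Psi$ with $Y=-\sigma_zD/(2z)$. Using $[z\sigma_z,Y]=-D$ and $DY=\sigma_zD^2/(2z)$, the new generator is

$$\Big(z+\frac{D^2}{2z}\Big)\sigma_z-(1+Y)^{-1}\Big(Y\frac{D^2}{2z}\sigma_z+i\partial_sY\Big).$$

For $|{\rm Im}\,\theta|\le1$ and $C/\lambda\le|s|\le\pi/2$, this gives

$$
i\partial_s\tilde\Psi=(\mathcal E\sigma_z+\mathcal R)\tilde\Psi,\qquad \|\mathcal R\|\le\frac{C}{\lambda s^2},\qquad \|Y\|\le\frac{C}{\lambda|s|}. \tag{B7}
$$

We estimate the entire periodic function

$$\Delta(\theta)=e^{i\Phi_+\sigma_z}We^{-i\Phi_-\sigma_z}-S.$$

First let $\theta$ be real, and divide the sweep at $|s|=s_0=\lambda^{-2/3}$. There are four sources of error:

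* For $|s|>s_0$, dropping $Y$ and $\mathcal R$ costs $O(1/(\lambda s_0))$.
* For $|s|<s_0$, linearizing Eq. (B1) costs $O(\lambda^2s_0^4+\lambda s_0^2)$, by Duhamel's formula and unitarity.
* The linearized propagator equals $e^{-i\Xi(\lambda s_0)\sigma_z}Se^{i\Xi(\lambda s_0)\sigma_z}$ up to $O(1/(\lambda s_0))$. This follows from the same substitution on $|u|>\lambda s_0$.
* The accumulated phases $\Xi(\lambda s_0)+\int_{\pm s_0}^{\pm\pi/2}\mathcal E\,ds$ equal $\Phi_\pm$ up to $O(\lambda^2s_0^4+s_0)$.

Thus $\|\Delta\|\le C\lambda^{-1/3}$ on the real axis.

Next let $|{\rm Im}\,\theta|\le1$. The propagator over $|s|\le C/\lambda$ is bounded independently of $\lambda$. For large $\lambda$ we have $|{\rm Im}\,p|\le K$, because $|ab|=r/\pi$. By Eq. (B2), both $|{\rm Im}\,\Phi_\pm|$ and $\int_{|s|>C/\lambda}|{\rm Im}\,\mathcal E|\,ds$ are at most $K\ln\lambda+C$. Gronwall's inequality applied to Eq. (B7) then gives $\|\Delta\|\le C\lambda^K$.

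By the three-lines theorem, $\Delta\to0$ uniformly in a strip $|{\rm Im}\,\theta|\le2\epsilon$, and hence in $\|\cdot\|_\epsilon$. The width $\epsilon$ depends only on $K$, and so not on $a$.

**4. The limit.** Change frame by $e^{i(\zeta-\Phi_-)\sigma_z}$. This turns $A$ into

$$
B=e^{i[\Phi(\theta)-\zeta(\theta+\alpha)]\sigma_z}\,(-i\sigma_x)(S+\Delta)\,e^{i\zeta(\theta)\sigma_z}.
$$

By Eq. (B5), the outer factors do not depend on $M$. As $M\to\infty$, Eqs. (B3)–(B5) give

$$B_{11}\to e^{-ix}[1+O(a^{-2})],\qquad B_{12}\to\rho_0e^{r\cos\theta+i\Upsilon}.$$

This is Eq. (18). ∎

## Appendix C: An isolated zero of the backscattering sums

**Existence.** On the line $w=(z/2,-z/2)$, the Fourier coefficients of $\beta/\rho_0=e^{iz\sin x}$ are the Bessel functions $\mathrm J_n(z)$. Since $\mathrm J_{-n}=(-1)^n\mathrm J_n$, the function $E_1$ vanishes identically on this line. The other component is

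$$
E_0=\sum_nq^{4n^2}\mathrm J_{2n}(z)=1-\tfrac14(1-e^{-i\alpha})z^2+O(z^4).
$$

It is even, entire and bounded by $e^{|z|}$. Hadamard's theorem in the variable $z^2$ gives $E_0=\prod_j(1-z^2/z_j^2)$. Therefore

$$\sum_jz_j^{-2}=\tfrac14(1-e^{-i\alpha}),$$

which is not real. So some zero $z_j$ is not real. Then $w^*=(z_j/2,-z_j/2)$ is a zero of $E$, with $w_1^*+\overline{w_2^*}=i\,{\rm Im}\,z_j\ne0$.

**A region without zeros.** Choose coprime integers $n_1,n_2$ with $|\gamma/4+n_1/n_2|<n_2^{-2}$, and put $R=n_2^2$. Since $\gamma$ is irrational, $R$ can be taken arbitrarily large. We claim that for all large such $R$,

$$
E(w)\neq0\qquad\text{if}\quad |w|=R\quad\text{and}\quad r=|w_1+\bar w_2|\ge R/2. \tag{C1}
$$

With $\theta=x+x_0$ as in Appendix B,

$$w_1e^{ix}+w_2e^{-ix}=\Lambda\cos\theta+in_*\sin\theta,$$

where ${\rm Re}\,\Lambda=r$, the number $n_*$ is real, and $|\Lambda|,|n_*|\le\sqrt2R$. Let $\mathcal G$ be the difference between $e^{\Lambda(\cos\theta-1)+in_*\sin\theta}$ and the periodized Gaussian $e^{-\Lambda\theta^2/2+in_*\theta}$.

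On $|\theta|\le\pi$ the two exponents differ by $O(R|\theta|^3)$, and both have real part at most $-R\theta^2/\pi^2$. Up to exponentially small periodization terms, it follows that

$$
|\mathcal G|\le CR|\theta|^3e^{-R\theta^2/\pi^2},\qquad |(\partial_\theta-in_*)\mathcal G|\le C(R\theta^2+R^2\theta^4)e^{-R\theta^2/\pi^2}.
$$

Parseval's identity gives $\sum_n[R+(n-n_*)^2]\,|\mathcal G_n|^2=O(R^{-1/2})$. Also $\sum_n[R+(n-n_*)^2]^{-1}=O(R^{-1/2})$. The Cauchy–Schwarz inequality then yields $\sum_n|\mathcal G_n|=O(R^{-1/2})$, so

$$
e^{-\Lambda}(E_0\pm E_1)=\frac1{\sqrt{2\pi\Lambda}}\sum_n(\pm1)^nq^{n^2}e^{inx_0}e^{-(n-n_*)^2/(2\Lambda)}+O(R^{-1/2}). \tag{C2}
$$

The sum is a theta series with modular parameter $\tau=-\gamma/4+i/(2\pi\Lambda)$. Let $\Theta_1$ be the odd Jacobi theta function of the lattice $\mathbb Z+\tau\mathbb Z$, and define

$$
F(z,\tau)=({\rm Im}\,\tau)^{1/4}\,e^{-\pi({\rm Im}\,z)^2/{\rm Im}\,\tau}\,|\Theta_1(z,\tau)|.
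$$

We use three classical facts [18]:

* $F$ is continuous and periodic under the lattice.
* $F$ vanishes exactly at the lattice points.
* $F$ is invariant under the action of $SL(2,\mathbb Z)$ on $(z,\tau)$.

The main term of Eq. (C2) has modulus

$$|2\pi\Lambda|^{-1/2}({\rm Im}\,\tau)^{-1/4}F(z_\pm,\tau),\qquad z_+=\frac{x_0-in_*/\Lambda}{2\pi}+\frac{1+\tau}2,\qquad z_-=z_++\frac12.$$

The prefactor is bounded below by a constant times $R^{-1/4}$.

The number $\tau_0=R(\tau-n_1/n_2)$ satisfies $|\tau_0|\le1+1/\pi$ and ${\rm Im}\,\tau_0\ge1/(8\pi)$. A modular transformation with bottom row $(n_2,-n_1)$ sends $\tau$ to $-1/\tau_0$ plus a real number, which we may take in $[0,1)$. The image thus lies in a fixed compact subset of the upper half plane.

The images of $z_\pm$ still differ by a half period that is not a lattice vector. They cannot both be zeros of $F$. By compactness, $F(z_+,\tau)+F(z_-,\tau)$ has a positive lower bound independent of $R$ and $w$. For at least one sign, the main term in Eq. (C2) is therefore at least a constant times $R^{-1/4}$, which exceeds the error. This proves Eq. (C1).

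**Isolation.** Suppose $w^*$ is not isolated. Then the zero set of $E$ contains an irreducible analytic set of positive dimension through $w^*$. Apply the maximum principle to $e^{w_1w_2}$ on this set. For every large $R$, it gives a zero $w$ with

$$|w|=R,\qquad {\rm Re}(w_1w_2)\ge{\rm Re}(w_1^*w_2^*).$$

But then $|w_1+\bar w_2|^2=R^2+2\,{\rm Re}(w_1w_2)\ge R^2/4$ for large $R$. This contradicts Eq. (C1). ∎
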